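\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\lm}{\lambda}
\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Spectral representation of the connecting operator]{A short proof of the spectral representation of the connecting operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Avdonin and Mikhaylov
that represents the kernel of the connecting operator of the Boundary Control
method as a uniformly convergent spectral integral. The potential is any real
locally integrable function. Levitan's equiconvergence theorem, on which the
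earlier proof rests, is replaced by a comparison with two explicit test
functions. We also derive the local Gelfand--Levitan equation, and we correct
the almost everywhere formula for the response function.
\end{abstract}

\section{Introduction}

Let $q\in L^1_{loc}(\R_+)$, $\R_+=[0,\infty)$, be real-valued. We study the
Schr\"odinger expression
\[
H=-\partial_x^2+q(x)
\]
with the Dirichlet condition at $x=0$. Let $\f(x,\lm)$ solve $H\f=\lm\f$ with
$\f(0,\lm)=0$, $\f'(0,\lm)=1$, and put
$\widetilde u(\lm)=\int_0^\infty u(x)\f(x,\lm)\,dx$. A \emph{spectral measure}
is a positive, locally finite measure $d\rho$ on $\R$ such that
\begin{equation}\label{Pars}
\int_0^\infty uz\,dx=\int_\R\widetilde u\,\widetilde z\,d\rho
\end{equation}
for all real, compactly supported $u,z\in L^2(\R_+)$. We fix any such measure.
Neither semiboundedness nor the limit point case is assumed.

For $q=0$ the solution and the spectral measure are
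\[
\f_0(x,\lm)=\frac{\sin\sqrt\lm x}{\sqrt\lm},\qquad
d\rho_0(\lm)=\frac2\pi k^2\,dk\quad(\lm=k^2,\ k>0),
\]
and we write $\widehat f(\lm)=\int_0^\infty f(x)\f_0(x,\lm)\,dx$. Set
$d\sigma=d\rho-d\rho_0$. The symbol $\int_{-\infty}^\infty\dots d\sigma$ stands
for the limit of the integrals over $(-\infty,\Lambda]$ as
$\Lambda\to+\infty$.

We first recall the approaches to which our argument is related.

\subsection{Gelfand--Levitan theory}
In \cite{GL} the potential is found from a linear integral equation whose
kernel is
\begin{equation}\label{F}
F(s,t)=\int_{-\infty}^\infty\f_0(s,\lm)\f_0(t,\lm)\,d\sigma(\lm).
\end{equation}
The convergence of this integral is delicate, since for $s=t>0$ the
contributions of $d\rho$ and $d\rho_0$ are both infinite. For boundary
conditions of Neumann type it is treated in \cite[Lemma 2.2.2]{LB}.

\subsection{The Boundary Control method}
Here one works with the wave equation $u_{tt}+Hu=0$ and its response function
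$r$; see \cite{ABI,B}. The central object is the connecting operator $C^T$, the
Gram operator of the waves at time $T$. Avdonin and Mikhaylov
\cite[Theorem 1]{AM} proved that the kernel of $C^T-I$ equals $F(T-t,T-s)$,
with uniform convergence in \eqref{F}. This is the main link between the
dynamical and the spectral data.

Their proof takes the convergence from Levitan's equiconvergence theorem for
the spectral kernel (see \cite{L}). It then applies a transformation operator
in each variable and passes to the limit in three correction terms. The
expression of $C^T$ through $r$ is obtained separately, from an auxiliary wave
equation in two time variables.

\subsection{The Tauberian method}
Levitan \cite{L} and Marchenko \cite{M1} obtained their asymptotic results by
combining local information on the Fourier transform of the spectral function
with Tauberian theorems; see \cite{Sa} for a later account of such theorems. We
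owe the general strategy to them. Debruyne \cite{D1,D2} observed that one-sided
Tauberian arguments become very short if the smoothing kernel changes sign at
the origin. We use his kernel. It yields band-limited majorants and minorants
of an interval, like those of Beurling and Selberg \cite{V}.

\subsection{The Simon and Remling approaches}
Simon's $A$-amplitude \cite{S} is $A(t)=-2r(2t)$; see \cite{AMR}. Gesztesy and
Simon \cite{GS} and Remling \cite{R1,R2} expressed it through the spectral
measure in the sense of distributions. In the present notation this reads
\begin{equation}\label{r}
r(t)=\int_{-\infty}^\infty\f_0(t,\lm)\,d\sigma(\lm).
\end{equation}
The Neumann-type counterpart is classical; see \cite[Chapter 2]{M2} and the
summary in \cite[Section 1.4]{BS}. Theorem 2 of \cite{AM} asserts that the
integral in \eqref{r} converges to $r(t)$ almost everywhere.

\medskip
Our goal is a direct proof of \cite[Theorem 1]{AM} in its full generality
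(Theorem \ref{T1} below). It has two steps. Green's formula and \eqref{Pars}
give the weak form of \eqref{r}. Then, because $\f_0^2\,d\rho$ is a positive
measure, the partial integrals of $F(t,t)$ can be squeezed between the values
of this weak form on two test functions. A trigonometric identity gives $F$ off
the diagonal. We use no equiconvergence or Tauberian theorem, no asymptotics of
$\f$ or of the Weyl function, and no preliminary bound on the growth of $\rho$.
The formula for $C^T$ in terms of $r$ comes out of the same computation.

The other two theorems of \cite{AM} are treated as consequences. The local
Gelfand--Levitan equation is Theorem \ref{T3}. The assertion about \eqref{r} is
false as stated: for $q(x)=x^2$ the integral diverges at every $t>0$
(Proposition \ref{P2}). Theorem \ref{T2} gives a correct version.

\section{The connecting operator and the spectral measure}

\subsection{The Goursat problem and the waves}
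Let $w(x,s)$, $0\le x\le s$, be the generalized solution of the Goursat problem
\begin{equation}\label{Gour}
w_{ss}-w_{xx}+q(x)w=0,\qquad w(0,s)=0,\qquad w(x,x)=-\frac12\int_0^xq.
\end{equation}
This means that $w$ is continuous and satisfies the integrated form \eqref{v}
of the problem. The \textbf{response function} is $r(s)=w_x(0,s)$. Let $\D$ be
the space of real $C^\infty$ functions on $\R_+$ that vanish for large values
of the argument, and put
\[
(Uf)(x)=f(x)+\int_x^\infty w(x,s)f(s)\,ds .
\]
The following standard facts are proved in the Appendix.

\begin{proposition}\label{P1}
The kernel $w$ exists and is unique, and $r\in L^1_{loc}(\R_+)$. For $f\in\D$
the function $Uf$ has compact support and an absolutely continuous derivative,
and
\begin{equation}\label{U}
HUf=-Uf'',\qquad (Uf)(0)=f(0),\qquad (Uf)'(0)=f'(0)+\int_0^\infty rf\,ds .
\end{equation}
\end{proposition}

Thus, if $f$ is smooth and vanishes for $t\le0$, then
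$u^f(\cdot,t)=U[f(t-\cdot)]$ is the wave generated by the boundary control $f$:
\[
u^f_{tt}+Hu^f=0,\qquad u^f|_{t\le0}=0,\qquad u^f(0,t)=f(t).
\]
Its response is $u^f_x(0,t)=-f'(t)+\int_0^tr(s)f(t-s)\,ds$.

\subsection{The operators of the Boundary Control method}
Fix $T>0$. We extend functions in $L^2(0,T)$ by zero and write
$(Jf)(t)=f(T-t)$. The \textbf{control operator} $W^T:f\mapsto u^f(\cdot,T)$ and
the \textbf{connecting operator} $C^T$ are the bounded operators on $L^2(0,T)$
given by
\[
W^T=UJ,\qquad C^T=(W^T)^*W^T .
\]
We also set
\[
p(t)=\frac12\int_0^{|t|}r(s)\,ds,\qquad c^T(t,s)=p(2T-t-s)-p(t-s).
\]

\subsection{Spectral representation of $c^T$}
We begin with the weak form of \eqref{r}. In substance it is known
\cite{GS,R1}.

\begin{lemma}\label{L1}
Let $f\in\D$. Then $\widetilde{Uf}=\widehat f$. If $f(0)=0$, then $\widehat f$
is integrable with respect to $d\rho$ and $d\rho_0$, and
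\begin{equation}\label{weak}
\int_\R\widehat f\,d\sigma=\int_0^\infty rf\,ds .
\end{equation}
\end{lemma}

\begin{proof}
For $g\in\D$ and $z=Ug$, two integrations by parts give
\begin{equation}\label{Green}
\widetilde{Hz}(\lm)=\lm\widetilde z(\lm)-g(0).
\end{equation}
Fix $\lm$ and let $g\in\D$ be the solution of $g''+\lm g=f$ that vanishes for
large $x$. Then $Uf=\lm z-Hz$ by \eqref{U}, so $\widetilde{Uf}(\lm)=g(0)$. This
number does not depend on $q$, and for $q=0$ it is $\widehat f(\lm)$.

Now let $f(0)=0$ and $u=Uf$. Take any $g\in\D$ with $g(0)=1$ and put $z=Ug$.
Applying \eqref{Green} to $u$ and to $z$, we get
\[
\widehat f=\widetilde u=\widetilde{Hu}\,\widetilde z-\widetilde u\,\widetilde{Hz}.
\]
The functions $u,z,Hu,Hz$ are continuous and compactly supported by \eqref{U}.
Hence \eqref{Pars} shows that $\widehat f\in L^1(d\rho)$ and
\[
\int_\R\widehat f\,d\rho=\int_0^\infty(uz''-u''z)\,dx=u'(0)
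=f'(0)+\int_0^\infty rf\,ds .
\]
Subtracting the same identity for $q=0$ gives \eqref{weak}.
\end{proof}

Next we construct the test functions. For $M\in\R$ let $\chi_M$ be $\sgn M$
times the indicator function of $[-|M|,|M|]$.

\begin{lemma}\label{L2}
There is a constant $m$ with the following property. For $N>0$, $\eps\ne0$ and
$t\ge0$ there are a function $h=h_{N,\eps}$ and a function
$f=f_{N,\eps,t}\in\D$ with $f(0)=0$ such that
\begin{itemize}
\item[a)] $\eps(h-\chi_N)\ge0$ on $(0,\infty)$, and
$\int_0^\infty|h-\chi_N|\,dk=m|\eps|$;
\item[b)] $\widehat f(k^2)=h(k)\,\f_0(t,k^2)^2$ for $k>0$;
\item[c)] for fixed $\eps$ and $g\in L^1_{loc}(\R_+)$, we have
$\int_0^\infty gf\,dx\to\frac12\int_0^{2t}g\,dx$ as $N\to\infty$, locally
uniformly in $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a real, even Schwartz function $\theta$ with $\int\theta^2=1$ whose
Fourier transform is supported in $[-\frac12,\frac12]$. Following
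\cite[Lemma 2.1]{D1}, put $\kappa(y)=y\,\theta(y-1)^2$. Then
\[
\int_\R\kappa\,dy=1,\qquad y\kappa(y)\ge0,\qquad
\int_\R e^{ixy}\kappa(y)\,dy=0\quad\text{for }|x|\ge1 .
\]
Let $m=\int_\R y\kappa(y)\,dy$ and $\Si x=\int_0^x\tau^{-1}\sin\tau\,d\tau$.
Define
\begin{gather*}
h(k)=\int_\R\chi_{N+\eps y}(k)\,\kappa(y)\,dy,\qquad
\Psi(x)=\frac1\pi\int_\R\Si\bigl((N+\eps y)x\bigr)\,\kappa(y)\,dy,\\
f(x)=\Psi(x)-\tfrac12\Psi(x+2t)-\tfrac12\Psi(x-2t).
\end{gather*}

a) Since $\chi_M(k)$ is nondecreasing in $M$, we have
$\eps(\chi_{N+\eps y}-\chi_N)\kappa(y)\ge0$. Integrate this in $y$, and then in
$k$ using $\int_0^\infty\chi_M\,dk=M$.

b) The function $h$ is even, continuous and integrable, and
\[
\frac1{2\pi}\int_\R h(k)e^{ikx}\,dk
=\int_\R\frac{\sin\bigl((N+\eps y)x\bigr)}{\pi x}\,\kappa(y)\,dy=\Psi'(x).
\]
The middle integral is smooth in $x$ and vanishes for $|\eps x|\ge1$. Therefore
$f$ is smooth, odd, and zero for $|x|\ge2t+1/|\eps|$. By Fourier inversion,
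$h(k)=\int_\R\Psi'(x)\cos kx\,dx$. Integrating by parts, we obtain
\[
k^2\widehat f(k^2)=\frac12\int_\R f'(x)\cos kx\,dx
=\frac{1-\cos2kt}2\,h(k)=h(k)\sin^2kt .
\]

c) The function $\Si$ is bounded and $\Si(\pm\infty)=\pm\pi/2$. So $\Psi$ is
bounded uniformly in $N$, and it tends to $\frac12\sgn x$ uniformly outside
every neighborhood of $0$. Let $N_j\to\infty$ and $t_j\to t$. The functions
$f_{N_j,\eps,t_j}$ are uniformly bounded and supported in a fixed interval.
They tend to $\frac12$ on $(0,2t)$ and to $0$ on $(2t,\infty)$. By dominated
convergence, $\int_0^\infty gf_{N_j,\eps,t_j}\,dx\to\frac12\int_0^{2t}g\,dx$.
The sequences are arbitrary and the limit is continuous in $t$, which proves
c).
\end{proof}

\begin{theorem}\label{T1}
The integral \eqref{F} converges uniformly on bounded subsets of $\R^2$, and
\begin{equation}\label{Fp}
F(s,t)=p(s+t)-p(s-t).
\end{equation}
For every $T>0$ we have $(C^Tf)(t)=f(t)+\int_0^Tc^T(t,s)f(s)\,ds$, and
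\begin{equation}\label{cT}
c^T(t,s)=\int_{-\infty}^\infty
\frac{\sin\sqrt\lm(T-t)\,\sin\sqrt\lm(T-s)}{\lm}\,d\sigma(\lm),
\end{equation}
where the integral converges uniformly on $[0,T]\times[0,T]$.
\end{theorem}

\begin{proof}
We use the elementary identities
\begin{equation}\label{trig}
\begin{gathered}
\f_0(s,\lm)\f_0(t,\lm)
=\f_0\Bigl(\frac{s+t}2,\lm\Bigr)^2-\f_0\Bigl(\frac{s-t}2,\lm\Bigr)^2,\\
\f_0(t,\lm)^2=\frac12\int_0^{2t}\f_0(\tau,\lm)\,d\tau .
\end{gathered}
\end{equation}
By the first one, it is enough to prove the convergence and \eqref{Fp} for
$s=t\ge0$.

For $\lm\le0$ the function $\f_0(\cdot,\lm)$ is nonnegative and increasing on
$\R_+$. So $\f_0(t,\lm)\le\widehat g(\lm)$ for any nonnegative
$g\in C_0^\infty(t,t+1)$ with integral one. By Lemma \ref{L1}, the increasing
function
\[
r_-(t)=\int_{(-\infty,0]}\f_0(t,\lm)\,d\rho(\lm)
\]
is finite. By \eqref{trig}, the half-line $\lm\le0$ contributes
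$\frac12\int_0^{2t}r_-$ to $F(t,t)$. This part converges absolutely, and
locally uniformly because the integrand increases with $t$.

Put $r_+=r-r_-$. By Fubini's theorem, \eqref{weak} becomes
$\int_{(0,\infty)}\widehat f\,d\sigma=\int_0^\infty r_+f\,dx$. We apply this to
the function $f$ of Lemma \ref{L2} and subtract
\[
D_N(t)=\int_{(0,N^2]}\f_0(t,\lm)^2\,d\sigma(\lm).
\]
By b), the result is
\begin{multline*}
\int_0^\infty r_+f\,dx-D_N(t)
=\int_{(0,\infty)}(h-\chi_N)(\sqrt\lm)\,\f_0(t,\lm)^2\,d\rho(\lm)\\
-\frac2\pi\int_0^\infty(h-\chi_N)(k)\sin^2kt\,dk .
\end{multline*}
By a), the first term on the right is nonnegative for $\eps>0$ and nonpositive
for $\eps<0$, while the second has modulus at most $m|\eps|$. Hence, for every
$\eps>0$,
\[
\int_0^\infty r_+f_{N,-\eps,t}\,dx-m\eps\ \le\ D_N(t)\ \le\
\int_0^\infty r_+f_{N,\eps,t}\,dx+m\eps .
\]
Let $N\to\infty$, using c), and then let $\eps\to0$. We find that
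$D_N(t)\to\frac12\int_0^{2t}r_+$ locally uniformly. Adding the contribution of
$\lm\le0$ gives $F(t,t)=p(2t)$. This proves \eqref{Fp}, and with it \eqref{cT}.

Finally, let $f,g\in C_0^\infty(0,T)$ be real. Lemma \ref{L1}, the identity
\eqref{Pars} for $q$ and for the zero potential, and the uniform convergence
just proved give
\[
\langle Uf,Ug\rangle-\langle f,g\rangle=\int_\R\widehat f\,\widehat g\,d\sigma
=\int_0^T\!\!\int_0^TF(s,t)f(s)g(t)\,ds\,dt .
\]
By density, $U^*U-I$ is the integral operator on $L^2(0,T)$ with kernel $F$.
Hence $C^T-I=J(U^*U-I)J$ has kernel $F(T-t,T-s)=c^T(t,s)$.
\end{proof}

\subsection{Spectral representation of $r$}
By Theorem \ref{T1}, $F(t/2,t/2)=p(t)$, so the integrated form of \eqref{r}
holds for every $t$. In \cite[Theorem 2]{AM} this identity is differentiated
under the integral sign. That step can fail, because $d\rho$ may have large
atoms. The failure of conditional convergence was already pointed out for the
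integral against $d\rho$ in \cite[Section 9]{GS}. Subtracting $d\rho_0$ does
not remove it.

\begin{proposition}\label{P2}
If $q(x)=x^2$, the integral in \eqref{r} diverges for every $t>0$, even when
the upper limit runs through the integers.
\end{proposition}

\begin{proof}
The spectrum consists of the points $\lm_n=4n+3$, $n\ge0$. The eigenfunctions
are $P_n(x)e^{-x^2/2}$, where $P_n$ is the Hermite polynomial of degree $2n+1$.
We have $|P_n'(0)|=2(2n+1)!/n!$ and
$\int_0^\infty P_n^2e^{-x^2}dx=\sqrt\pi\,4^n(2n+1)!$. By Stirling's formula,
\[
\rho(\{\lm_n\})=\|\f(\cdot,\lm_n)\|^{-2}
=\frac{4\,(2n+1)!}{\sqrt\pi\,4^n\,n!^2}\sim\frac4\pi\sqrt{\lm_n}.
\]
Since $d\rho_0=\pi^{-1}\sqrt\lm\,d\lm$, it follows that
\[
\Bigl|\int_{(\lm_n-1,\lm_n]}\f_0(t,\lm)\,d\sigma(\lm)\Bigr|
\ge\frac4\pi\bigl|\sin t\sqrt{\lm_n}\bigr|-\frac1\pi-o(1).
\]
The sequence $t\sqrt{\lm_n}$ tends to infinity and its increments tend to zero.
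So the right side has upper limit $3/\pi$, and the Cauchy criterion fails.
\end{proof}

What remains true is that the integral is summable to $r$ almost everywhere,
and that only its convergence can fail.

\begin{theorem}\label{T2}
At every Lebesgue point $t>0$ of $r$, and hence almost everywhere,
\begin{equation}\label{sum}
r(t)=\lim_{\delta\downarrow0}\int_{-\infty}^\infty
\frac{\sin\sqrt\lm t}{\sqrt\lm}\,
\frac{\sin\sqrt\lm\delta}{\sqrt\lm\,\delta}\,d\sigma(\lm).
\end{equation}
If the integral in \eqref{r} converges at such a point, its value is $r(t)$.
\end{theorem}

\begin{proof}
For $\delta<t$, the integral in \eqref{sum} equals
$F(\delta,t)/\delta=\frac1{2\delta}\int_{t-\delta}^{t+\delta}r$ by \eqref{Fp}.
This proves \eqref{sum}.

The second claim follows by Riemann's classical argument for trigonometric
series. By \eqref{trig} and the uniform convergence of \eqref{F},
\[
\int_{-\infty}^\infty\f_0(t,\lm)
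\Bigl(\frac{\sin\sqrt\lm\delta}{\sqrt\lm\,\delta}\Bigr)^2d\sigma(\lm)
=\frac1{2\delta^2}\int_0^{2\delta}F(s,t)\,ds\longrightarrow r(t)
\quad\text{as }\delta\downarrow0 .
\]
For $\lm\le0$ the squared factor decreases to $1$, and dominated convergence
applies. For $\lm>0$ it tends to $1$ and lies in $[0,1]$, and its total
variation is finite and independent of $\delta$. If the integral in \eqref{r}
converges, Abel's test therefore shows that the integral over $\lm>0$ converges
uniformly in $\delta$. We may then pass to the limit under the integral sign.
\end{proof}

\subsection{Gelfand--Levitan equations}
The operator $B=JW^T$ is
\[
(Bf)(t)=f(t)+\int_0^tw(T-t,T-y)f(y)\,dy .
\]
Its Volterra kernel is continuous, so
$(B^{-1}a)(t)=a(t)+\int_0^tV(y,t)a(y)\,dy$ with $V$ continuous on
$0\le y\le t\le T$. Since $(W^T)^{-1}=B^{-1}J$, this is the kernel $V$ of
\cite[Theorem 3]{AM}. As in that paper, the equation comes from the triangular
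factorization of $C^T$.

\begin{theorem}\label{T3}
For each $y\in(0,T)$, the function $V(y,\cdot)$ is the unique solution in
$L^2(y,T)$ of
\begin{equation}\label{GL}
V(y,t)+c^T(y,t)+\int_y^Tc^T(t,s)V(y,s)\,ds=0,\qquad y<t<T.
\end{equation}
Moreover, $q(T-y)=-2\frac{d}{dy}V(y,y)$ for almost every $y$.
\end{theorem}

\begin{proof}
From $C^T=B^*B$ we get $C^TB^{-1}-I=B^*-I$. For $y<t$, the kernel of the left
side at $(t,y)$ is the left side of \eqref{GL}, while the kernel of the right
side is zero. This gives \eqref{GL} almost everywhere, and by continuity
everywhere. The solution is unique because $C^T$ is positive definite, and so
is its compression to $L^2(y,T)$. Finally, the identity $BB^{-1}=I$ gives on
the diagonal $V(y,y)=-w(T-y,T-y)=\frac12\int_0^{T-y}q$.
\end{proof}

Equation \eqref{GL} is local: it involves only $r$ on $[0,2T]$, which by
\eqref{v} and \eqref{rv} below depends only on $q$ on $[0,T]$. With
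$K(x,t)=V(T-x,T-t)$, Theorem \ref{T1} turns it into the classical equation
\[
K(x,t)+F(x,t)+\int_0^xK(x,s)F(s,t)\,ds=0,\qquad q(x)=2\frac d{dx}K(x,x).
\]

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{P1}]
We use the usual method of successive approximations. Put
$v(a,b)=w(a-b,a+b)$, $0\le b\le a$. The equation in \eqref{Gour} becomes
$v_{ab}=-q(a-b)v$, and the integrated form of the problem is
\begin{equation}\label{v}
v(a,b)=-\frac12\int_b^aq(\alpha)\,d\alpha
-\int_b^a\!\!\int_0^bq(\alpha-\beta)v(\alpha,\beta)\,d\beta\,d\alpha .
\end{equation}
Fix $L>0$ and let $Q=\int_0^L|q|$. Denote the double integral by $\mathbf Kv$,
and regard $\mathbf K$ as an operator on continuous functions on the triangle
$0\le b\le a\le L$. By induction,
$|\mathbf K^nv(a,b)|\le\|v\|_\infty(Qb)^n/n!$. Hence $I+\mathbf K$ is
invertible, and \eqref{v} has a unique continuous solution. Since $\mathbf K$
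is linear in $q$ and $\|\mathbf K\|\le QL$, this solution depends continuously
on $q\in L^1(0,L)$ in the uniform norm.

The inner integral in \eqref{v} is a continuous function of $(\alpha,b)$.
Dividing $w(2\delta,2a)=v(a+\delta,a-\delta)$ by $2\delta$ and letting
$\delta\downarrow0$, we obtain at every Lebesgue point $a$ of $q$
\begin{equation}\label{rv}
r(2a)=-\frac12q(a)-\int_0^aq(a-\beta)v(a,\beta)\,d\beta .
\end{equation}
So $r$ belongs to $L^1(0,2L)$ and depends continuously on $q$ in that norm.

Let $f\in\D$ and $u=Uf$. Clearly $u$ has compact support. Suppose first that
$q$ is smooth. Differentiating \eqref{v} twice shows that $w$ is a $C^2$
solution of \eqref{Gour}. Differentiate $u$ twice, and integrate by parts twice
in $Uf''$. This gives
\[
u''-Uf''=-2f(x)\frac d{dx}w(x,x)+\int_x^\infty(w_{xx}-w_{ss})f(s)\,ds=qu .
\]
Since $w(0,s)=0$, we also have $u(0)=f(0)$ and
$u'(0)=f'(0)+\int_0^\infty rf$. These three relations are equivalent to
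\[
u(x)=f(0)+x\Bigl(f'(0)+\int_0^\infty rf\,ds\Bigr)
+\int_0^x(x-y)\bigl(qu+Uf''\bigr)(y)\,dy .
\]
For general $q$, approximate by smooth potentials in $L^1_{loc}$. By the
continuous dependence of $w$ and $r$ on $q$, the last identity persists in the
limit. It shows that $u'$ is absolutely continuous and that \eqref{U} holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABI} S. A. Avdonin, M. I. Belishev and S. A. Ivanov,
\emph{Boundary control and a matrix inverse problem for the equation
$u_{tt}-u_{xx}+V(x)u=0$}, Math. USSR Sb. \textbf{72} (1992), 287--310.

\bibitem{AM} S. Avdonin and V. Mikhaylov, \emph{The boundary control approach
to inverse spectral theory}, Inverse Problems \textbf{26} (2010), 045009.
Theorem numbers refer to the arXiv version of May 2025.

\bibitem{AMR} S. Avdonin, V. Mikhaylov and A. Rybkin, \emph{The boundary
control approach to the Titchmarsh--Weyl $m$-function. I}, Comm. Math. Phys.
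\textbf{275} (2007), 791--803.

\bibitem{B} M. I. Belishev, \emph{Recent progress in the boundary control
method}, Inverse Problems \textbf{23} (2007), R1--R67.

\bibitem{BS} A. Borichev and M. Sodin, \emph{Weighted exponential approximation
and non-classical orthogonal spectral measures}, arXiv:1004.1795.

\bibitem{D1} G. Debruyne, \emph{The prime number theorem through one-sided
Tauberian theorems}, arXiv:2403.17655.

\bibitem{D2} G. Debruyne, \emph{A general quantified Ingham--Karamata Tauberian
theorem}, arXiv:2411.03809.

\bibitem{GL} I. M. Gelfand and B. M. Levitan, \emph{On the determination of a
differential equation from its spectral function}, Izv. Akad. Nauk SSSR Ser.
Mat. \textbf{15} (1951), 309--360.

\bibitem{GS} F. Gesztesy and B. Simon, \emph{A new approach to inverse spectral
theory, II. General real potentials and the connection to the spectral
measure}, Ann. of Math. \textbf{152} (2000), 593--643.

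\bibitem{L} B. M. Levitan, \emph{On the asymptotic behavior of the spectral
function of a self-adjoint differential equation of the second order and on
expansion in eigenfunctions}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{17}
(1953), 331--364; II, ibid. \textbf{19} (1955), 33--58.

\bibitem{LB} B. M. Levitan, \emph{Inverse Sturm--Liouville Problems}, VNU
Science Press, Utrecht, 1987.

\bibitem{M1} V. A. Marchenko, \emph{Theorems of Tauberian type in spectral
analysis of differential operators}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{19}
(1955), 381--422.

\bibitem{M2} V. A. Marchenko, \emph{Sturm--Liouville Operators and
Applications}, Birkh\"auser, Basel, 1986.

\bibitem{R1} C. Remling, \emph{Schr\"odinger operators and de Branges spaces},
J. Funct. Anal. \textbf{196} (2002), 323--394.

\bibitem{R2} C. Remling, \emph{Inverse spectral theory for one-dimensional
Schr\"odinger operators: the $A$ function}, Math. Z. \textbf{245} (2003),
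597--617.

\bibitem{Sa} Yu. Safarov, \emph{Fourier Tauberian theorems and applications},
arXiv:math/0003014.

\bibitem{S} B. Simon, \emph{A new approach to inverse spectral theory, I.
Fundamental formalism}, Ann. of Math. \textbf{150} (1999), 1029--1057.

\bibitem{V} J. D. Vaaler, \emph{Some extremal functions in Fourier analysis},
Bull. Amer. Math. Soc. \textbf{12} (1985), 183--216.

\end{thebibliography}
\end{document}
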